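\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{awlog}[thm]{Additional Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathscr O}
\newcommand{\T}{\mathscr T}
\newcommand{\sA}{\mathscr A}
\newcommand{\sI}{\mathscr I}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}

\title{A Lipman--Zariski theorem for Fano varieties}
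\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipman--Zariski conjecture, Fano varieties, rational curves, bend and break}
\subjclass[2020]{14B05, 14J45, 14H10, 13N15}

\begin{document}

\begin{abstract}
We prove that a complex Fano variety with locally free tangent sheaf is smooth, provided that its singular locus is a manifold.
There is no restriction on the dimension or on the discrepancies.
If the variety is locally a product of a surface and a manifold, it is enough that the anticanonical divisor be nef.
The main tool is a form of bend and break for rational curves that pass through the singular locus.
\end{abstract}

\maketitle

\section{Introduction}

Is a complex variety $X$ smooth if its tangent sheaf $\T_X$ is locally free?
The Lipman--Zariski conjecture predicted that it is.
Such a variety is normal~\cite[Thm.~3]{Lip65}, and its canonical divisor is Cartier.
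It is known to be smooth if it is regular in codimension two~\cite{Fle88}, a local complete intersection~\cite{Kal11}, or log canonical~\cite{GKKP11,Dru14,GK14}.
Bergner and Graf~\cite{BG20} proved the same for surface singularities with $p_g-g-b\le2$.
However, a recent preprint of OpenAI~\cite{OAI26} constructs a singular surface with free tangent sheaf.

This leaves the \emph{global} forms of the conjecture, where $X$ is compact and $\T_X$ is assumed to be positive in some sense.
For surfaces, these were studied by Ballico, by Biswas--Gurjar--Kolte~\cite{BGK14}, by Graf~\cite{Gra21} and by Bergner--Graf~\cite{BG20}; see~\cite[Sec.~1]{Gra21} for an account.
The last two papers use the Leray spectral sequence and the classification of surfaces to bound the genus of the singularities, and then apply a local theorem.
In higher dimension, positivity of $-K_X$ gives no such bound (Remark~\ref{cones}).
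We use rational curves instead.
Throughout, $Z\subset X$ denotes the singular locus with its reduced structure.

\begin{thm}[Lipman--Zariski for Fano varieties]\label{fano}
Let $X$ be a complex projective variety such that $\T_X$ is locally free and $-K_X$ is ample, or merely has positive degree on every curve.
Assume that $Z$ is smooth or, more generally, that every germ of $X$ is a product of germs with smooth singular locus.
Then $X$ is smooth.
\end{thm}

We do not assume that $X$ is log canonical or Cohen--Macaulay, nor that it is equisingular along $Z$ in any sense.
If the singularities are locally trivial, we can also treat the Calabi--Yau case.
We say that $X$ has \emph{surface singularities} if for each connected component of $Z$ there is a surface germ $S$ such that $X$ is analytically isomorphic to $S\times\C^{\dim X-2}$ at all points of that component.

\begin{thm}[Nef anticanonical divisor]\label{nef}
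Let $X$ be a complex projective variety with surface singularities.
If $\T_X$ is locally free and $-K_X$ is nef, then $X$ is smooth.
\end{thm}

\subsection*{Rational curves through the singular locus}

Fix a very ample line bundle $A$ on $X$.
We call an irreducible rational curve \emph{escaping} if it meets $Z$ but is not contained in $Z$, and \emph{minimal} if it has least $A$-degree among all escaping curves.
A germ with free tangent sheaf is called \emph{nilpotent} if it can be written as $X'\times\C^l$, where every vector field on $X'$ vanishes at the base point and acts nilpotently on the cotangent space $\m/\m^2$.
Theorem~\ref{fano} is deduced from the next result, which makes no assumption on $Z$ or on $K_X$.

\begin{thm}[Bend and break along the tangent sheaf]\label{curves}
Let $X$ be a complex projective variety with locally free tangent sheaf.
If $K_X\cdot C<0$ for some minimal escaping curve $C$, then $X$ has a singular point at which it is not nilpotent.
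\end{thm}

The proof combines three known ideas.
We deform a curve through $Z$ by the flows of vector fields, in charts like those used to integrate Lie algebroids~\cite{Deb01}.
This gives Mori's dimension estimate~\cite{Mor79} as if $X$ were smooth.
The deformations define a foliation on a compact family of curves, and a vanishing argument in the style of Bott~\cite{Bot70} gives a contradiction.
Arguments of this last kind were applied to Fano foliations by Araujo and Druel~\cite{AD13}.

Our proofs do not use~\cite{OAI26}, but the next two remarks do.
Compactify the surface of~\cite{OAI26} and resolve it at infinity.
This gives a singular projective surface $\bar S$ with locally free tangent sheaf.

\begin{rem}[Bigness is not enough]
Let $H$ be ample on $\bar S$ and $m\gg0$.
Then $\PP_{\bar S}(\O\oplus H^m)$ is a singular threefold with surface singularities, locally free tangent sheaf and big anticanonical divisor.
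\end{rem}

\begin{rem}[Local freeness is needed at every point]\label{cones}
After passing to a double cover with general, sufficiently ample branch divisor, $K_{\bar S}$ is ample and globally generated.
For $m\ge1$ put
\[
X=\operatorname{Proj}\Big(\bigoplus\nolimits_{j\ge0}H^0(\bar S,jK_{\bar S})\Big)[t_0,\dots,t_m],\qquad \deg t_i=1.
\]
Then $-K_X=\O_X(m)$ is ample.
The vertex $\PP^m$ has codimension three, and its complement is a vector bundle over $\bar S$.
Thus $X$ is singular in codimension two, while $\T_X$ is locally free in codimension two.
So no argument at the general point of $Z$ can prove Theorem~\ref{curves}.
\end{rem}

\begin{rem}[What is not proved]
We have not been able to remove the assumption on $Z$ from Theorem~\ref{fano}.
In general we only obtain that a singular Fano variety with locally free tangent sheaf has a non-nilpotent point, which by Proposition~\ref{nilpotent} lies in the singular locus of $Z$.
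We also do not know whether the smoothness of surfaces with generically nef, locally free tangent sheaf~\cite{Gra21,BG20} extends to higher dimension.
\end{rem}

\section{Notation and basic facts}

In this section, $X$ is a complex projective variety of dimension $n$ whose tangent sheaf $\T_X=\mathscr Hom(\Omega^1_X,\O_X)$ is locally free, and $Z\ne\emptyset$.
We write $\sI$ for the ideal sheaf of $Z$, and we embed $X$ in a projective space $\PP$ by means of $A$.
There is a natural map $\T_X\to\T_\PP|_X$.

\begin{fct}[Functorial resolution]\label{resolution}
There is a projective log resolution $\pi\colon Y\to X$ which is an isomorphism over $X\setminus Z$, with reduced exceptional divisor $E=\pi^{-1}(Z)$, such that local vector fields on $X$ lift to sections of $\T_Y(-\log E)$.
Its construction commutes with local analytic isomorphisms and with products with manifolds.
\end{fct}

See~\cite[Thms.~3.36 and~3.45]{Kol07} and~\cite[Sec.~2]{BG20}.
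Taking the determinant of the map $\pi^*\T_X\to\T_Y(-\log E)$, we obtain
\begin{equation}\label{discrepancy}
K_Y=\pi^*K_X-\Delta,\qquad \Delta\ge E,\qquad \operatorname{supp}\Delta=E.
\end{equation}
This map is an isomorphism outside the support of $\Delta-E$.

\begin{fct}[{\cite[main theorem and Sec.~3]{BG20}}]\label{BG}
Let $S$ be a normal surface germ, and let $\tau\colon\tilde S\to S$ be a log resolution with reduced exceptional divisor $E_S$.
Then $\dim\omega_S/\tau_*\omega_{\tilde S}(E_S)=p_g-g-b$.
If this number is at most two and $\T_S$ is free, then $S$ is smooth.
\end{fct}

Let $v_1,\dots,v_n$ be a basis of $\T_X$ near a point, extended locally to vector fields on $\PP$.
For small $u\in\C^n$ let $\varphi_u$ be the time-one flow of $\sum u_iv_i$.
It is a local automorphism of $\PP$ that preserves $X$, and hence also $Z$.

\begin{lem}[Flows]\label{flows}
There are holomorphic matrices $a(p,u)$ and $b(p,u)$, defined for $p\in X$ near the given point and small $u$, such that $b$ is invertible and
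\[
\frac{\partial\varphi_u(p)}{\partial u_j}=\sum_i a_{ij}(p,u)\,v_i(\varphi_u(p)),\qquad
\d\varphi_u\big(v_j(p)\big)=\sum_i b_{ij}(p,u)\,v_i(\varphi_u(p)).
\]
\end{lem}

\begin{proof}
For $p\notin Z$, the equations determine $a$ and $b$, and $b$ is invertible.
By normality, $a$, $b$ and $b^{-1}$ extend across $Z$.
\end{proof}

\begin{lem}[Rescaling an arc]\label{arc}
Let $\gamma\colon(\C,0)\to X$ be an arc with parameter $w$ and $\gamma(0)\in Z$, and let $k>\ord\gamma^*\sI$ be an integer.
If $X$ is nilpotent at $\gamma(0)$, then $w\gamma'(w)$ is not in the image of $\gamma^*\T_X\to\gamma^*\T_\PP/w^k\gamma^*\T_\PP$.
\end{lem}

\begin{proof}
Write the germ as $X'\times\C^l$ as in the definition of nilpotence.
Let $\m$ be the maximal ideal of $X'$ and $v_1,\dots,v_r$ a basis of $\T_{X'}$.
Since $\sI\subset\m\O_X$, the number $\nu=\ord\gamma^*\m$ satisfies $1\le\nu<k$.
For $h\in\m$ let $\ell(h)$ be the coefficient of $w^\nu$ in $h\circ\gamma$.
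Then $\ell$ is a nonzero functional on $\m/\m^2$.

The coordinate vector fields of $\C^l$ annihilate $\m$.
So if the lemma failed, there would be functions $u_i(w)$ with
\[
w\,\frac{\d}{\d w}(h\circ\gamma)\equiv\sum_{i=1}^r u_i(w)\,(v_ih)\circ\gamma\pmod{w^k}
\]
for all $h\in\m$.
Put $v=\sum u_i(0)v_i$.
Since $v_ih\in\m$, comparing the coefficients of $w^\nu$ gives $\nu\,\ell(h)=\ell(vh)$.
Thus $v$ has the eigenvalue $\nu\neq0$ on $\m/\m^2$, a contradiction.
\end{proof}

For ample $-K_X$, the next lemma also follows from the work of Hacon and McKernan on rational chain connectedness modulo the non-klt locus~\cite{HM07}.

\begin{lem}[Existence of escaping curves]\label{existence}
If $-K_X$ is nef, then $X$ contains an escaping curve.
\end{lem}

\begin{proof}
Choose an effective ample $\Q$-divisor $H$ on $Y$ so small that $H-\Delta$ is not pseudoeffective.
The divisor $H-\pi^*K_X$ is ample, so it is $\Q$-linearly equivalent to a boundary $\Theta$ with $(Y,\Theta)$ klt.
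By~\eqref{discrepancy} we have $K_Y+\Theta\sim_\Q H-\Delta$.
Hence some $(K_Y+\Theta)$-minimal model program ends with a Mori fibre space $Y'\to T$ \cite[Cor.~1.3.3]{BCHM10}.
The transform of $\Delta-H$ on $Y'$ is ample over $T$, so some component of $E$ dominates $T$.

The general fibre of $Y'\to T$ is rationally connected~\cite{Zha06}.
On a common resolution of $Y$ and $Y'$, the general fibre over $T$ is thus a rationally connected manifold.
It meets the preimage of $Z$ and is not contained in it.
Join a point inside this preimage to a point outside it by a chain of rational curves.
Some member of the chain maps onto an escaping curve.
\end{proof}

Suppose that escaping curves exist, and let $e$ be the degree of the minimal ones.
We use the projective moduli spaces $\overline M_{0,j}(X,e)$ of stable maps~\cite{FP97}.
For $y\in X\setminus Z$, let $M_y\subset\overline M_{0,2}(X,e)$ be the reduced closed subset where the first marked point maps to $y$ and the second one maps to $Z$.

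\begin{lem}[Minimal curves do not break]\label{unsplit}
\leavevmode
\begin{enumerate}
\item Consider a stable map of genus zero and degree $e$ whose image meets both $Z$ and $X\setminus Z$.
It has exactly one non-contracted component, and this component maps birationally onto a minimal curve.
\item The space $M_y$ carries a universal family, which is a $\PP^1$-bundle $q\colon U\to M_y$ with disjoint sections $\sigma_0,\sigma_\infty$ and a map $F\colon U\to X$.
The normal bundle $\psi$ of $\sigma_\infty$ is ample on $M_y$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), by connectedness some component maps onto an escaping curve.
This already accounts for the whole degree $e$.

For a point of $M_y$, stability forces a maximal contracted subtree to carry both marked points.
That is impossible because $y\notin Z$.
So the domain is $\PP^1$ and the map has no automorphisms, which gives the universal family.
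The line bundles $F^*A$ and $\O_U(e\sigma_\infty)$ have the same degree on the fibres and are both trivial along $\sigma_0$.
They are therefore isomorphic, and
\[
\psi^{\otimes e}\cong(F\circ\sigma_\infty)^*A.
\]
Only finitely many points of $M_y$ have a given image in $X$.
Hence for every curve $B\subset M_y$, the map $F$ is generically finite on $q^{-1}(B)$, and
\[
e^2\deg_B\psi=(F^*A)^2\cdot q^{-1}(B)>0.
\]
So $F\circ\sigma_\infty$ contracts no curve.
It is thus finite, and $\psi$ is ample.
\end{proof}

We represent points of $M_y$ by maps $f\colon\PP^1\to X$ with $f(0)=y$ and $f(\infty)\in Z$.
These maps form a principal $\C^*$-bundle over $M_y$ with associated line bundle $\psi^{\pm1}$.
We let $w$ be the coordinate on $\PP^1$ that vanishes at $\infty$ and has a pole at $0$.

\section{Proof of Theorem~\ref{curves}}

We first show that a curve meeting $Z$ has the expected number of deformations, and that these can be chosen to preserve the analytic type of its contact with $Z$.

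\begin{prp}[Deformations along the tangent sheaf]\label{deform}
Let $f\colon\PP^1\to X$ satisfy $f(0)\notin Z$ and $f(\infty)\in Z$.
There are a reduced analytic germ $(0\in B)$ with $\dim B\ge\deg f^*\T_X$ and a holomorphic family $(f_s)_{s\in B}$ of pairwise distinct maps $\PP^1\to X$ such that $f_0=f$, $f_s(0)=f(0)$, and near $w=0$
\begin{equation}\label{form}
f_s(w)=\varphi_{u(s,w)}\big(f(w)\big),
\end{equation}
where $u$ is holomorphic and $u(0,w)=0$.
In particular, $f_s(\infty)\in Z$.
\end{prp}

\begin{proof}
Put $P^\circ=\PP^1\setminus f^{-1}(Z)$.
For each of the finitely many points $p\in f^{-1}(Z)$, choose a small disc $D_p$ around $p$ and a basis of $\T_X$ near $f(p)$.
This basis spans the tangent space at the smooth points.
Hence the map
\[
(z,u)\longmapsto\big(z,\varphi_u(f(z))\big)
\]
identifies the germ of $(D_p\setminus p)\times\C^n$ along the zero section with the germ of $(D_p\setminus p)\times(X\setminus Z)$ along the graph of $f$.
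We use these identifications to glue the germs of the $D_p\times\C^n$ to the germ of $P^\circ\times(X\setminus Z)$.
A Hausdorff representative is obtained by gluing over a thin annulus around each $p$ and shrinking.

The result is a complex \emph{manifold} $W$, together with a submersion $W\to\PP^1$, a section $\Gamma$, and a holomorphic map $W\to X$ that restricts to $f$ on $\Gamma$.
The normal bundle of $\Gamma$ is $f^*\T_X$ over $P^\circ$.
Over $D_p$ it is trivial, and it is glued in by means of the chosen basis of $\T_X$.
So the normal bundle is isomorphic to $f^*\T_X$.

By~\cite{Nam72}, the compact submanifold $\Gamma\subset W$ moves in a family of dimension at least $\chi(f^*\T_X)=\deg f^*\T_X+n$.
Its small deformations are again sections, so they define maps $f_s$ of the form~\eqref{form}.
Distinct sections give distinct maps, as one sees over $P^\circ$.
Finally, the condition $f_s(0)=f(0)$ is given by $n$ equations.
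\end{proof}

Now let $C$ be as in Theorem~\ref{curves} and pick $y\in C\setminus Z$.
Let $M\subset M_y$ be the open and closed subset where $\deg f^*\T_X>0$.
It is nonempty.
We argue by contradiction and make the following

\begin{awlog}\label{allnil}
The variety $X$ is nilpotent at every point of $Z$.
\end{awlog}

Since $\sI$ is generated by forms of bounded degree, there is an integer $k$ with $k>\ord_\infty f^*\sI$ for all $f\in M$.
Taking jets along $\sigma_\infty$ gives a map of vector bundles on $M$,
\[
\rho\colon q_*\big(F^*\T_X|_{k\sigma_\infty}\big)\longrightarrow q_*\big(F^*\T_\PP|_{k\sigma_\infty}\big).
\]
The locus in $M$ where $\rho$ has minimal rank is closed.
Let $N$ be one of its irreducible components, let $\tilde N\to N$ be a strong projective resolution, and put $d=\dim N$.
The pullback of $\rho$ to $\tilde N$ has constant rank, so its cokernel $\sQ$ is a vector bundle.

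Consider the Atiyah sequence of the $\C^*$-bundle of parametrized maps over $\tilde N$,
\begin{equation}\label{atiyah}
0\longrightarrow\O_{\tilde N}\longrightarrow\sA\longrightarrow\T_{\tilde N}\longrightarrow0.
\end{equation}
A vector in the fibre of $\sA$ at $f$ determines a first order deformation of $f$, hence a section of $f^*\T_\PP$.
Taking the jet of this section at $\infty$ defines a map $\theta\colon\sA\to\sQ$.

\begin{clm}\label{euler}
The section $\theta(1)$ of $\sQ$ has no zeros.
\end{clm}

\begin{proof}
The section $1$ corresponds to rescaling $w$.
The associated section of $f^*\T_\PP$ is $\pm wf'(w)$, so the claim follows from Lemma~\ref{arc} and Assumption~\ref{allnil}.
\end{proof}

\begin{clm}\label{kernel}
The map $\theta$ is not injective at the general point of $\tilde N$.
\end{clm}

\begin{proof}
Suppose that it is.
Choose a smooth point $f$ of $N$ at which $\theta$ is injective and which lies on no other component of the minimal rank locus.
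Proposition~\ref{deform} gives a family $(f_s)_{s\in B}$ of maps in $M$ with $\dim B\ge1$.

Fix $s$.
By~\eqref{form}, the differential of $\varphi_{u(s,w)}$ is an isomorphism $f^*\T_\PP\to f_s^*\T_\PP$ near $w=0$.
By the second equation of Lemma~\ref{flows}, it is compatible with an isomorphism $f^*\T_X\to f_s^*\T_X$.
Thus $\rho$ has the same rank at $f_s$ as at $f$, and so all the $f_s$ lie in $N$.

Restrict the family to a nonconstant holomorphic disc in $B$.
For general small $s$, the derivative $\partial f_s/\partial s$ is a nonzero vector in the fibre of $\sA$ at $f_s$.
By~\eqref{form} and the first equation of Lemma~\ref{flows}, it comes from a section of $f_s^*\T_X$ near $w=0$.
So it lies in the kernel of $\theta$, contrary to the choice of $f$.
\end{proof}

By Claim~\ref{euler}, the quotient $\sQ'=\sQ/\theta(\O_{\tilde N})$ is a vector bundle, and we have a map of extensions
\[
\xymatrix{
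0\ar[r]&\O_{\tilde N}\ar[r]\ar@{=}[d]&\sA\ar[r]\ar[d]^{\theta}&\T_{\tilde N}\ar[r]\ar[d]^{\theta'}&0\\
0\ar[r]&\O_{\tilde N}\ar[r]&\sQ\ar[r]&\sQ'\ar[r]&0.
}
\]
By Claim~\ref{kernel}, the map $\theta'$ has nonzero kernel at the general point.
Hence $d\ge1$ and $\bigwedge^d\theta'=0$.
Up to a nonzero constant, the extension class of~\eqref{atiyah} is $c_1(\psi)\in H^1(\tilde N,\Omega^1_{\tilde N})$.
The diagram shows that it is the image of a class in $H^1(\tilde N,\sQ'^\vee)$.
Therefore $c_1(\psi)^d$ lies in the image of
\[
H^d\big(\tilde N,\textstyle\bigwedge^d\sQ'^\vee\big)\longrightarrow H^d\big(\tilde N,\Omega^d_{\tilde N}\big).
\]
This map is induced by $\bigwedge^d\theta'$, so it is zero.
But $\psi$ is ample on $N$ by Lemma~\ref{unsplit}, and hence $c_1(\psi)^d\ne0$.
This contradiction proves the theorem. \qed

\section{Proof of Theorem~\ref{fano}}

It remains to give a criterion for nilpotence.
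We adapt Platte's trace argument~\cite{Pla78} for Hochster's theorem on positively graded rings~\cite{Hoc77}.
The additional difficulty is that the gradings that occur here may have weights of both signs.

\begin{prp}[Criterion for nilpotence]\label{nilpotent}
Let $(x\in X)$ be a normal germ with free tangent sheaf and smooth singular locus.
Then $X$ is nilpotent at $x$.
\end{prp}

\begin{proof}
A vector field that does not vanish at $x$ splits off a factor $\C$ \cite[\S2.12]{Fis76}.
The other factor again has free tangent sheaf and smooth singular locus.
So we may assume that $X$ is singular at $x$ and that all vector fields vanish there.
Suppose that some vector field $v$ has an eigenvalue $\lambda_0\ne0$ on $\m/\m^2$.

\smallskip\noindent\emph{Step 1: An Euler derivation.}
Let $R$ be the completed local ring.
Its module of continuous derivations $\Der R$ is free, and every derivation maps $R$ into $\m$.
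The ring $R$ is the product of the closed generalized eigenspaces $R_\lambda$ of $v$, and $R_\lambda R_\mu\subset R_{\lambda+\mu}$.
The eigenvalues lie in a finitely generated subgroup $\Lambda\subset\C$.
Choose a homomorphism $\chi\colon\Lambda\to\mathbb Z$ with $\chi(\lambda_0)\ne0$, and let $\xi$ be the derivation that acts on $R_\lambda$ as multiplication by $\chi(\lambda)$.
We call the eigenvectors of $\xi$ \emph{homogeneous} and their eigenvalues \emph{weights}.
Fix homogeneous generators $g_1,\dots,g_m$ of $\m$.

The elements of $\m\cdot\Der R$ act as zero on $\m/\m^2$, while $\xi$ does not.
So $\xi$ is part of a basis of $\Der R$.
Consequently there is a $1$-form $\alpha$ on the regular locus of $\operatorname{Spec}R$ with $\alpha(\xi)=1$.
Here and below, differentials are the continuous ones.

\smallskip\noindent\emph{Step 2: An invariant surface.}
Since $Z$ is smooth, some $\dim Z$ of the $g_i$ restrict to coordinates on $Z$.
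Their common zero set meets $Z$ only at $x$.
Its components have dimension at least two, because $X$ is normal.
They are $\xi$-invariant, since the minimal primes of an invariant ideal are invariant~\cite{Sei67}.
Choose a component.
If its dimension exceeds two, cut it by a further $g_i$ that does not vanish on it, and repeat.

We arrive at a two-dimensional domain $R'$, a quotient of $R$, on which $\xi$ acts and whose spectrum meets $Z$ only at $x$.
The form $\alpha$ restricts to the punctured spectrum of $R'$, where still $\alpha(\xi)=1$.

\smallskip\noindent\emph{Step 3: The ring $R'$ has a homogeneous system of parameters.}
Let $\fa_+,\fa_-\subset R'$ be the ideals generated by the $g_i$ of positive and of negative weight, respectively.
We have $\xi(R')\subset\fa_++\fa_-$.
Since $\xi$ has no zeros on the punctured spectrum, it follows that $V(\fa_+)\cap V(\fa_-)=\{x\}$.
Raise the generators of $\fa_+$ to powers that have a common weight, and let $L_+$ be the linear span of these powers.
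Define $L_-$ in the same way.

If $\fa_-=0$, then two general elements of $L_+$ form a system of parameters.
The case $\fa_+=0$ is symmetric.
Otherwise, $V(\fa_+)$ and $V(\fa_-)$ have dimension at most one.
Choose general elements $h_\pm\in L_\pm$.
Then $h_+$ does not vanish identically on any curve in $V(\fa_-)$.

On an invariant irreducible curve germ, the weight of a nonzero homogeneous function is a fixed multiple of its order of vanishing on the normalization.
So every such curve lies in $V(\fa_+)$ or in $V(\fa_-)$.
Applied to the components of $V(h_+)$, this shows that $V(h_+)=V(\fa_+)$.
Similarly $V(h_-)=V(\fa_-)$, and so $h_+,h_-$ is a system of parameters.

\smallskip\noindent\emph{Step 4: Taking the trace.}
Let $h_1,h_2$ be a homogeneous system of parameters.
Then $R'$ is finite over $P=\C[[h_1,h_2]]$, say of degree $\delta$.
Write $\alpha=a_1\,\d h_1+a_2\,\d h_2$ with $a_i$ in the fraction field of $R'$.
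The pullback of $\alpha$ to the normalization of $R'$ is regular in codimension one.
Hence its trace
\[
\beta=\Tr(a_1)\,\d h_1+\Tr(a_2)\,\d h_2
\]
is regular in codimension one on $\operatorname{Spec}P$, and therefore everywhere.
Now $\xi(h_i)\in\C\cdot h_i$, so $\beta(\xi)$ lies in the maximal ideal of $P$.
On the other hand, $\beta(\xi)=\Tr(\alpha(\xi))=\delta\ne0$.
This is a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{fano}.
The tangent sheaf of a product is the direct sum of the pullbacks of the tangent sheaves of the factors.
So if it is free, the same holds for each factor.
It also follows that a product of nilpotent germs is nilpotent.
By Proposition~\ref{nilpotent}, $X$ is thus nilpotent at every point.
If $X$ were singular, it would contain a minimal escaping curve $C$ by Lemma~\ref{existence}.
Since $K_X\cdot C<0$, this contradicts Theorem~\ref{curves}. \qed

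\section{Proof of Theorem~\ref{nef}}

Suppose that $Z\ne\emptyset$, and put $n=\dim X$.
The transversal germs $(0\in S)$ are normal with free tangent sheaf, and $Z$ is smooth of dimension $n-2$.
By Proposition~\ref{nilpotent}, $X$ is nilpotent everywhere.
By Lemma~\ref{existence}, minimal escaping curves exist.
We will use them to dominate $S$ by a cone and so bound its genus.

\begin{clm}\label{conormal}
The vector bundle $\sI/\sI^2$ on $Z$ is nef.
\end{clm}

\begin{proof}
Work on one component of $Z$, and let $(R,\m)$ be the completed local ring of $S$.
The images of the algebraic groups $\operatorname{Aut}(R/\m^j)$ in $\mathrm{GL}(\m/\m^2)$ form a decreasing sequence.
It stabilizes at a closed subgroup $G$.
Since $\Der R=\varprojlim\Der(R/\m^j)$ is an inverse limit of finite-dimensional vector spaces, the Lie algebra of $G$ is the image of $\Der R$.
It consists of nilpotent endomorphisms, so the identity component of $G$ is unipotent.

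The local product decompositions of $X$ reduce the structure group of $\sI/\sI^2$ to $G$.
On a finite \'etale cover of $Z$, this bundle therefore becomes an iterated extension of trivial line bundles.
\end{proof}

Let $M'\subset\overline M_{0,1}(X,e)$ be the set of stable maps whose marked point is sent to $Z$ and whose image is not contained in $Z$.
By Lemma~\ref{unsplit}(1) and stability, they all have domain $\PP^1$ and no automorphisms.

\begin{clm}\label{proper}
The set $M'$ is projective, and $M_y$ is finite for every $y\notin Z$.
\end{clm}

\begin{proof}
If $M'$ were not closed, there would be a one-parameter family with general member in $M'$ whose special fibre is mapped into $Z$.
After blowing up, we may assume that the total space $\Sigma$ is smooth and that $\sI\cdot\O_\Sigma=\O_\Sigma(-D)$ for an effective divisor $D$.
On each component of the special fibre, $\O_\Sigma(-D)$ is a quotient of the pullback of $\sI/\sI^2$.
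By Claim~\ref{conormal}, $D$ has degree $\le0$ on the special fibre.
But it has positive degree on the general fibre, a contradiction.

Suppose next that $M_y$ contains a curve, and pull back the universal family to its normalization.
Let $\nu\ge1$ be the order of vanishing of $\sI$ at the general point of $\sigma_\infty$.
We obtain a nonzero map from the pullback of $\sI/\sI^2$ to $\psi^{-\nu}$.
This is impossible, since the former is nef and the latter has negative degree by Lemma~\ref{unsplit}.
\end{proof}

\begin{clm}\label{degrees}
The strict transform $\tilde C\subset Y$ of any minimal curve satisfies $E\cdot\tilde C=1$ and $\Delta\cdot\tilde C=2$.
Furthermore, $\dim M'\ge n-1$.
\end{clm}

\begin{proof}
We first note that $\Delta\ge2E$.
Otherwise, $\pi^*\T_X\to\T_Y(-\log E)$ would be an isomorphism at the general point of some component of $E$.
An arc transversal to $E$ at such a point would then violate Lemma~\ref{arc}.
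Since $-K_X$ is nef,~\eqref{discrepancy} now gives
\begin{equation}\label{chain}
-K_Y\cdot\tilde C\ \ge\ \Delta\cdot\tilde C\ \ge\ 2E\cdot\tilde C\ \ge\ 2.
\end{equation}
The curve $\tilde C$ moves in a family of rational curves on $Y$ of dimension at least $-K_Y\cdot\tilde C+n-3$ \cite[Thm.~II.1.2]{Kol96}.
Its small deformations meet $E$, are not contained in $E$, and have the same degree with respect to $\pi^*A$.
So they are strict transforms of minimal curves.
By Claim~\ref{proper}, only finitely many of these pass through any point outside $E$.
Hence the family has dimension at most $n-1$.
It follows that equality holds throughout~\eqref{chain} and that the family has dimension exactly $n-1$.
\end{proof}

Since $\dim M'>\dim Z$, some fibre of the evaluation map $M'\to Z$ contains a complete curve.
Over its normalization we obtain a $\PP^1$-bundle $\Sigma$ with a section $\sigma$, and a generically finite map $F\colon\Sigma\to X$ that contracts $\sigma$ to a point $x\in Z$.
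In particular $\sigma^2<0$.
By Claim~\ref{degrees}, we have $F^{-1}(Z)=\sigma$ as sets.

Near $x$ write $X=S\times\C^{n-2}$ and, accordingly, $Y=\tilde S\times\C^{n-2}$.
Composing $F$ with the projection gives a map $h$ from a neighbourhood of $\sigma$ to $S$, with $h^{-1}(0)=\sigma$.
After shrinking, $h$ is proper.
Its image cannot be a curve, because $\sigma^2\ne0$.
So $h$ is surjective and generically finite.

\begin{clm}\label{log}
We have $\m\cdot\omega_S\subset\tau_*\omega_{\tilde S}(E_S)$, in the notation of Fact~\ref{BG}.
\end{clm}

\begin{proof}
Let $\eta\in\m\cdot\omega_S$.
Near a general point $p\in\sigma$, the map $h$ lifts to $\tilde S$.
Apply Claim~\ref{degrees} to the fibre of $\Sigma$ through $p$.
It shows that the image of $p$ lies on a single exceptional curve, and that a generator of $\omega_S$ has a pole of order two along this curve.
So $\eta$ is logarithmic at the image of $p$.
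Therefore $h^*\eta$ has at most a simple pole along $\sigma$.
It has no other poles, and so it remains logarithmic on every blowup of $\Sigma$.

Each component of $E_S$ is dominated by a curve on such a blowup.
If $\eta$ had a pole of order $j\ge2$ along the component, then its pullback would have a pole of order $r(j-1)+1\ge2$ along that curve, where $r$ is the ramification index.
Hence $\eta$ has at most simple poles along $E_S$.
\end{proof}

Since $\omega_S$ is free of rank one, Claim~\ref{log} gives $p_g-g-b\le1$.
By Fact~\ref{BG}, the germ $S$ is smooth.
This contradicts $x\in Z$. \qed

\begin{thebibliography}{GKKP11}

\bibitem[AD13]{AD13} C.~Araujo and S.~Druel, \emph{On Fano foliations}, Adv. Math. \textbf{238} (2013).

\bibitem[BG20]{BG20} H.~Bergner and P.~Graf, \emph{The Lipman--Zariski conjecture in genus one higher}, Forum Math. Sigma \textbf{8} (2020), e21.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

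\bibitem[BGK14]{BGK14} I.~Biswas, R.~V. Gurjar and S.~U. Kolte, \emph{On the Zariski--Lipman conjecture for normal algebraic surfaces}, arXiv:1403.5613.

\bibitem[Bot70]{Bot70} R.~Bott, \emph{On a topological obstruction to integrability}, in: Global Analysis, Proc. Sympos. Pure Math. XVI, Amer. Math. Soc., 1970.

\bibitem[Deb01]{Deb01} C.~Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. \textbf{58} (2001).

\bibitem[Dru14]{Dru14} S.~Druel, \emph{The Zariski--Lipman conjecture for log canonical spaces}, Bull. Lond. Math. Soc. \textbf{46} (2014).

\bibitem[Fis76]{Fis76} G.~Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538, Springer, 1976.

\bibitem[Fle88]{Fle88} H.~Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. \textbf{94} (1988).

\bibitem[FP97]{FP97} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in: Algebraic Geometry, Santa Cruz 1995, Amer. Math. Soc., 1997.

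\bibitem[Gra21]{Gra21} P.~Graf, \emph{The Lipman--Zariski conjecture in low genus}, Int. Math. Res. Not. (2021), arXiv:1801.05753.

\bibitem[GK14]{GK14} P.~Graf and S.~J. Kov\'acs, \emph{An optimal extension theorem for $1$-forms and the Lipman--Zariski conjecture}, Doc. Math. \textbf{19} (2014).

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~J. Kov\'acs and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011).

\bibitem[HM07]{HM07} C.~D. Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007).

\bibitem[Hoc77]{Hoc77} M.~Hochster, \emph{The Zariski--Lipman conjecture in the graded case}, J. Algebra \textbf{47} (1977).

\bibitem[K\"al11]{Kal11} R.~K\"allstr\"om, \emph{The Zariski--Lipman conjecture for complete intersections}, J. Algebra \textbf{337} (2011).

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

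\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem[Lip65]{Lip65} J.~Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965).

\bibitem[Mor79]{Mor79} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979).

\bibitem[Nam72]{Nam72} M.~Namba, \emph{On maximal families of compact complex submanifolds of complex manifolds}, T\^ohoku Math. J. \textbf{24} (1972).

\bibitem[OAI26]{OAI26} OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint dated September 23, 2026, \texttt{github.com/openai/math}.

\bibitem[Pla78]{Pla78} E.~Platte, \emph{Ein elementarer Beweis des Zariski--Lipman-Problems f\"ur graduierte analytische Algebren}, Arch. Math. \textbf{31} (1978).

\bibitem[Sei67]{Sei67} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967).

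\bibitem[Zha06]{Zha06} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}

\end{document}
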